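\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dv}{div}

\title{Rigidity of Maps between Networks of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVille and Lerman showed that fibrations of networks of manifolds induce maps of dynamical systems. We prove a converse that holds for a single generic choice of open systems. For strongly connected networks it says that a nonconstant map of dynamical systems is induced by a fibration as soon as one of its components is independent of one node. The map need only be $C^1$, or just continuous if the phase spaces have dimension at least two. For arbitrary networks we also prove that the maps intertwining two generic choices of open systems are exactly those induced by fibrations.
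\end{abstract}

\section{Introduction}

Once we have a recipe for producing maps between dynamical systems, we want to know which maps it misses. For systems on networks the basic recipe is the main theorem of DeVille and Lerman \cite{DL}. A graph fibration $\varphi\colon G\to G'$ defines a map of total phase spaces
\[
\PP\varphi\colon \PP G'\to\PP G,\qquad (\PP\varphi(x))_a=x_{\varphi(a)},
\]
and this map intertwines the vector fields obtained by interconnecting the same open systems along $G'$ and along $G$. The theorem has versions for open systems with symmetries \cite{DL2}, for more general patterns of interconnection \cite{L} and for hypernetworks \cite{GNR}. All of these are sufficient conditions.

In this paper we turn the theorem of \cite{DL} into a characterization. The naive converse is false, since the flow of a complete vector field consists of maps of dynamical systems. However, one expects a component of the flow to depend on a node together with everything that drives that node, while a component of $\PP\varphi$ depends on one node only. We show that generically there is nothing in between. Consider maps $h\colon\PP G'\to\PP G$ that are $C^1$, or merely continuous if the phase spaces of the nodes have dimension at least two. We prove the following.
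\begin{itemize}\itemsep=0pt
\item Fix one generic choice of open systems, and let $h$ be a map of dynamical systems. If a component $h_a$ depends on some node but not on one of the inputs of that node, then $h$ is given by a fibration on the whole subnetwork that drives $a$. This is our main result, Theorem~\ref{thm:main}.
\item In particular, a nonconstant map between generic strongly connected network systems either comes from a fibration, or has every component depending on every node (Corollary~\ref{cor:strong}).
\item Fix two generic choices of open systems. Then $h$ is a map of dynamical systems for both if and only if $h=\PP\varphi$ for a fibration $\varphi$ (Theorem~\ref{thm:two}). Here there is no hypothesis on the graphs or on the variables that $h$ depends on.
\end{itemize}
The same generic choices work for all networks at once, and the open systems may be required to have symmetries.

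The earlier converses that we know of concern synchrony, that is, equations of the prescribed form $x_a=x_b$. Golubitsky, Pivato, Stewart and T\"or\"ok \cite{GST,SGP} proved that a polydiagonal is invariant under all admissible vector fields if and only if it is balanced. Such polydiagonals are the images of the maps induced by surjective fibrations \cite{DL2,NRS}. The corresponding question for a single vector field was studied in \cite{GRW,J,S}. The strongest answer, and the work closest to ours, is due to Joly and Percie du Sert \cite{JP}: for a generic admissible vector field the synchrony pattern of every solution is balanced. That theorem becomes applicable to a map $h$ once one knows that $h_a(x)=x_d$ for some nodes $a$ and $d$. Our task is to derive such an identity for an unknown nonlinear map, which is allowed to depend on the vector field. In a different direction, Golubitsky and Stewart \cite{GS} determined the diffeomorphisms that preserve the whole space of admissible vector fields of a fully inhomogeneous network.

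We borrow several ideas. Reading a relation between two trajectories as synchrony in a disjoint union of networks is the doubling trick of \cite{GRW}. Transversality was applied to the observation of networks by Joly \cite{J}. Proposition~\ref{prop:reach} is a network counterpart of Lobry's theorem \cite{Lo} on generic pairs of vector fields.

Here is an illustration, on a network taken from the introduction of \cite{DL}. Let $M$ be a connected manifold and $w\colon M\times M\to TM$ an open system, so that $w(x,y)\in T_xM$. Consider
\begin{equation}\label{eq:three}
\dot x_1=w(x_1,x_2),\qquad \dot x_2=w(x_2,x_1),\qquad \dot x_3=w(x_3,x_2).
\end{equation}
The underlying graph has three self-fibrations. They give the maps sending $(x_1,x_2,x_3)$ to
\begin{equation}\label{eq:maps}
(x_1,x_2,x_3),\qquad (x_1,x_2,x_1),\qquad (x_2,x_1,x_2).
\end{equation}
Now let $w$ be generic and let $h\colon M^3\to M^3$ be a nonconstant $C^1$ map that takes solutions of \eqref{eq:three} to solutions. Suppose we know only that $h_3$ does not involve $x_1$. Then Theorem~\ref{thm:main} forces $h$ to be one of the three maps \eqref{eq:maps}.

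In Section~\ref{sec:def} we set up networks and fibrations, say what ``generic'' means, and describe the trajectories of generic systems. In Section~\ref{sec:main} we show that a zero block in the differential of a map of generic systems spreads along the edges of both graphs, and we deduce the two theorems. We close with examples showing why their hypotheses are needed.

\section{Definitions and generic properties}\label{sec:def}

Manifolds are smooth, Hausdorff, second countable and without boundary. A \emph{trajectory} of a vector field is an integral curve defined on an open interval.

\begin{Definition}
A \emph{map of dynamical systems} $h\colon(N',X')\to(N,X)$ is a continuous map $N'\to N$ that takes trajectories of $X'$ to trajectories of $X$. For $h$ of class $C^1$ this means $Dh\circ X'=X\circ h$.
\end{Definition}

\subsection{Networks and fibrations}

To state a converse we must be able to say that two networks use the same open systems without presupposing a fibration between them. We do this by fixing a list of available parts.

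\begin{Definition}[library]
A \emph{library} is a finite set of \emph{types} together with, for each type $\tau$, a manifold $M_\tau$, a finite family of manifolds $(M_{\tau,j})_{j\in J_\tau}$, and a group $\Gamma_\tau$ of permutations of $J_\tau$ with $M_{\tau,\gamma j}=M_{\tau,j}$ for all $\gamma\in\Gamma_\tau$. These manifolds are connected and of positive dimension, and any two of them are equal or disjoint. The group $\Gamma_\tau$ acts on
\[
Q_\tau:=M_\tau\times\prod_{j\in J_\tau}M_{\tau,j}
\]
by permuting the factors after the first. We write $q_0$ for the first coordinate of $q\in Q_\tau$.

A \emph{choice of open systems} is a family $w=(w_\tau)$ of smooth $\Gamma_\tau$-invariant maps $w_\tau\colon Q_\tau\to TM_\tau$ with $w_\tau(q)\in T_{q_0}M_\tau$. We regard $w$ as a single map on $Q:=\bigsqcup_\tau Q_\tau$. The choices form a separable Fr\'echet space $W$ in the topology of $C^\infty$ convergence on compact sets.
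\end{Definition}

From now on a library is fixed.

\begin{Definition}[network]
A \emph{network} is a finite directed multigraph $G$, with set of nodes $G_0$, in which every node $a$ has a type $\tau(a)$ and the edges ending at $a$ are labeled bijectively by $J_{\tau(a)}$. The source of the edge labeled $j$ is denoted by $a(j)$ and called an \emph{input} of $a$. We set $\cP(a):=M_{\tau(a)}$ and require $\cP(a(j))=M_{\tau(a),j}$.

The total phase space is $\PP G:=\prod_{a\in G_0}\cP(a)$. Each $w\in W$ defines a vector field $X_w=X^G_w$ on it by
\[
X_w(x)_a:=w(\xi_a(x)),\qquad \xi_a(x):=\big(x_a,(x_{a(j)})_j\big)\in Q_{\tau(a)}.
\]
We write $[\xi_a(x)]\subset Q$ for the $\Gamma_{\tau(a)}$-orbit of $\xi_a(x)$.
\end{Definition}

Up to isomorphism there are countably many networks. When two networks $G$ and $G'$ are present we write $X_w$, $X'_w$ for their vector fields and $\Phi_t$, $\Phi'_t$ for the local flows.

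\begin{Definition}[fibration]
A \emph{fibration} $\varphi\colon G\to G'$ consists of a type-preserving map of nodes and of elements $\gamma_a\in\Gamma_{\tau(a)}$, $a\in G_0$, such that
\begin{equation}\label{eq:fib}
\varphi(a(j))=\varphi(a)(\gamma_aj)\qquad\text{for all } j\in J_{\tau(a)}.
\end{equation}
Sending the $j$th edge into $a$ to the $(\gamma_aj)$th edge into $\varphi(a)$ makes $\varphi$ a graph fibration in the sense of \cite{DL}. We define $\PP\varphi\colon\PP G'\to\PP G$ by $\PP\varphi(x)_a=x_{\varphi(a)}$.
\end{Definition}

\begin{Theorem}[DeVille and Lerman \cite{DL,DL2}]\label{thm:DL}
For every fibration $\varphi\colon G\to G'$ and every $w\in W$, the map $\PP\varphi\colon(\PP G',X'_w)\to(\PP G,X_w)$ is a map of dynamical systems.
\end{Theorem}

\begin{proof}
By \eqref{eq:fib} we have $[\xi_a(\PP\varphi(x))]=[\xi_{\varphi(a)}(x)]$. Hence $X_w(\PP\varphi(x))_a=X'_w(x)_{\varphi(a)}$.
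\end{proof}

\begin{Remark}
To recover the setting of \cite{DL}, take the nodes of $G'$ as types and take trivial groups. Then $W$ is the space of all families of open systems on $G'$. A fibration of networks of manifolds $\varphi\colon G\to G'$ makes $G$ a network over this library, and $X^G_w$ is the interconnection of the pullback $\varphi^*w$. To recover the setting of \cite{DL2,GST}, take the isomorphism classes of input trees as types and their automorphism groups as the groups $\Gamma_\tau$.
\end{Remark}

\begin{Notation}
A set of nodes is \emph{input-closed} if it contains the inputs of each of its elements. Such a set is itself a network, and its inclusion is a fibration. If there is a directed path, possibly of length zero, from $b$ to $a$, we say that $b$ is \emph{upstream} of $a$ and that $a$ is \emph{downstream} of $b$. The nodes upstream of $a$ form a network $G^a$. A fibration $\varphi\colon G\to G'$ maps $G^a$ onto $(G')^{\varphi(a)}$.

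Given $w$, we say that $a$ is \emph{at rest} at $x\in\PP G$ if $X_w(x)_b=0$ for all nodes $b$ of $G^a$. The set of such $x$ is closed, and it is invariant by Theorem~\ref{thm:DL}.
\end{Notation}

\subsection{Synchrony and quotients}

We recall some standard facts (q.v.\ \cite{GST,NRS}). An equivalence relation $\bowtie$ on $G_0$ has a \emph{polydiagonal}
\[
\Delta_{\bowtie}:=\{x\in\PP G\mid x_a=x_b \text{ if } a\bowtie b\}.
\]
The relation is \emph{balanced} if $a\bowtie b$ implies that $\tau(a)=\tau(b)$ and that there is $\gamma\in\Gamma_{\tau(a)}$ with $a(j)\bowtie b(\gamma j)$ for all $j$. In this case the classes form a network $G/{\bowtie}$: choose a representative $r$ of each class, and let the $j$th input of the class be the class of $r(j)$. The projection $\pi\colon G\to G/{\bowtie}$ is a fibration, and $\PP\pi$ is an embedding with image $\Delta_{\bowtie}$. So $\Delta_{\bowtie}$ is invariant under every $X_w$.

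Since the $\Gamma_\tau$ are groups, the equivalence relation generated by two balanced relations is balanced. Hence for each $x\in\PP G$ there is a coarsest balanced relation $\bowtie_x$ whose polydiagonal contains $x$.

\begin{Definition}
A point $x\in\PP G$ is \emph{free} if $\bowtie_x$ is equality. It is \emph{separated} if its coordinates $x_a$ are pairwise distinct.
\end{Definition}

The preimage of a balanced relation under a fibration is balanced. Therefore every $x\in\PP G$ is free when regarded as a point of $\PP(G/{\bowtie_x})$.

\begin{Lemma}\label{lem:union}
Let $\bowtie$ be a balanced relation on $G'\sqcup G$ that restricts to equality on $G'$. The nodes of $G$ that are related to a node of $G'$ form an input-closed set $H$, and the condition $b\bowtie\varphi(b)$ defines the map of nodes of a fibration $\varphi\colon H\to G'$.
\end{Lemma}

\begin{proof}
A node $b\in H$ is related to exactly one node $\varphi(b)$ of $G'$. The two have the same type, and $b(j)\bowtie\varphi(b)(\gamma j)$ for some $\gamma\in\Gamma_{\tau(b)}$ and all $j$. So $b(j)\in H$ and \eqref{eq:fib} holds.
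\end{proof}

\subsection{Generic open systems}

In this subsection $\cW$ is $W$ or $W\times W$.

\begin{Definition}[generic]
A closed set $N\subset\cW$ is \emph{thin} if there is a nonzero finite dimensional subspace $L\subset\cW$ such that $N$ meets every translate of $L$ in a set of Lebesgue measure zero. A property is \emph{generic} if it holds outside a countable union of thin sets.
\end{Definition}

Thin sets are nowhere dense, so a generic property holds on a dense $G_\delta$ set. It is also prevalent in the sense of \cite{HSY}. A countable conjunction of generic properties is generic. A generic property of elements of $W$ is shared by both members of a generic pair.

The next lemma is a form of the parametric transversality theorem. Let $E\subset\R^n$ be open. Call $F\colon\cW\times E\to\R^k$ \emph{polynomial} if $F(w,z)=P((\Lambda w)(z))$ for a continuous linear map $\Lambda\colon\cW\to C^\infty(E,\R^r)$ and a polynomial map $P\colon\R^r\to\R^k$.

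\begin{Lemma}\label{lem:sard}
Let $F$ be polynomial. For generic $w$, the partial differential $D_zF(w,z)$ is onto at every $z$ for which $F(w,z)=0$ and $D_wF(w,z)\colon\cW\to\R^k$ is onto. In particular, if $k>n$ there is no such $z$.
\end{Lemma}

\begin{proof}
Fix a countable dense subset of $\cW$. If $D_wF(w,z)$ is onto, then so is its restriction to a subspace $L$ spanned by $k$ elements of this subset. For each of these countably many subspaces let $B_L$ be the set of $(w,z)$ where $F=0$, $D_wF|_L$ is onto and $D_zF$ is not onto. This set is locally closed and $E$ is $\sigma$-compact. So the projection of $B_L$ to $\cW$ is a countable union of closed sets.

Fix a translate $w_0+L$. The points of $(w_0+L)\times E$ where $F=0$ and $D_wF|_L$ is onto form a manifold. The critical points of its projection to $w_0+L$ are exactly its points in $B_L$. By Sard's theorem the closed sets above are thin.
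\end{proof}

We say that a map \emph{vanishes to order $m$} at a point if its derivatives of orders $0,\dots,m-1$ are zero there.

\begin{Lemma}\label{lem:flat}
Let $w\mapsto(Z_w,g_w)$ be a continuous linear map from $\cW$ to pairs consisting of a smooth vector field and a smooth function on $E$. Call $z\in E$ \emph{sensitive} for $w$ if for every even $m\ge2$ there is $u\in\cW$ such that
\[
Z_u\text{ and }g_u\text{ vanish to order $m$ at $z$},\qquad (Z_w^mg_u)(z)\ne0.
\]
Then for generic $w$ a trajectory of $Z_w$ on which $g_w$ vanishes identically contains no sensitive point.
\end{Lemma}

\begin{proof}
Set $F_i(w,z):=(Z_w^{2i}g_w)(z)$ for $1\le i\le n+1$. The map $F$ is polynomial, and it vanishes on any trajectory on which $g_w$ does. Let $z$ be sensitive and let $u_l$ be the element given for $m=2l$. The operator $Z^{2i}$ at $z$ involves only derivatives of $Z$ of order less than $2i$. So for $i\le l$ and $s\in\R$,
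\[
F_i(w+su_l,z)=F_i(w,z)+s\,(Z_w^{2i}g_{u_l})(z).
\]
The coefficient of $s$ is zero for $i<l$ and nonzero for $i=l$. Thus the matrix $(D_wF_i(w,z)u_l)_{i,l\le n+1}$ is triangular and invertible. Now apply Lemma~\ref{lem:sard}.
\end{proof}

Sensitivity will always be checked with the following perturbations.

\begin{Lemma}\label{lem:probe}
Let $p\in Q_\tau$ and $0\ne\nu\in T_{p_0}M_\tau$. Let finitely many points of $Q$ outside the orbit $[p]$ be given. Each of the following conditions is met by some $u\in W$ that vanishes near the given points.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $u(p)=\nu$.
\item[\rm(b)] Given a nonzero $\zeta\in T_pQ_\tau$ and an even $m\ge2$: $u$ vanishes to order $m$ on $[p]$, and $D^mu(p)(\zeta,\dots,\zeta)$ is a nonzero multiple of $\nu$.
\item[\rm(c)] Given nonzero $\zeta,\eta\in T_pQ_\tau$ fixed by the stabilizer $\Gamma_p$ of $p$, and $m\ge1$: $u$ vanishes to order $m+1$ on $[p]$, and $D^{m+1}u(p)(\zeta,\dots,\zeta,\eta)$ is a nonzero multiple of $\nu$.
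\end{enumerate}
\end{Lemma}

\begin{proof}
Take a vector field $Y$ on $M_\tau$ with $Y(p_0)=\nu$. Take a smooth function $\mu$ on $Q_\tau$ whose support misses $[p]\setminus\{p\}$ and the orbits of the given points. Put
\[
u(q):=\sum_{\gamma\in\Gamma_\tau}\mu(\gamma q)^k\,Y(q_0)\quad\text{on }Q_\tau,\qquad u:=0\quad\text{on }Q\setminus Q_\tau.
\]
Near $p$ only the terms with $\gamma\in\Gamma_p$ contribute. For (a) take $k=1$ and $\mu(p)=1/|\Gamma_p|$. For (b) take $k=m$, $\mu(p)=0$ and $d\mu(\zeta)\neq0$. The derivative in question is $m!\sum_{\gamma\in\Gamma_p}d\mu(\gamma\zeta)^m\nu$, and the sum is positive because $m$ is even. For (c) take $k=m+1$, $\mu(p)=0$ and $d\mu(\zeta)\,d\mu(\eta)\ne0$. The derivative is $(m+1)!\,|\Gamma_p|\,d\mu(\zeta)^md\mu(\eta)\,\nu$.
\end{proof}

\begin{Remark}\label{rem:stab}
Suppose $x$ is separated and $\gamma$ fixes $\xi_a(x)$. Then $a(\gamma j)=a(j)$ for all $j$, so $\gamma\circ\xi_a=\xi_a$. Hence all vectors in the image of $D\xi_a(x)$ are fixed by the stabilizer of $\xi_a(x)$, as (c) requires.
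\end{Remark}

\begin{Remark}[conventions]\label{rem:conv}
We fix a countable atlas on each manifold of the library and compute in product charts, using the same chart for two nodes that are in the same state. Every application of Lemma~\ref{lem:sard} or~\ref{lem:flat} below depends on a choice of networks, nodes, polydiagonals, charts and coordinate indices. There are countably many such choices, and we apply the lemma to all of them. The resulting generic sets therefore depend only on the library.

When we use Lemma~\ref{lem:probe}, the given points are all the points $\xi_b(x)$ outside $[p]$, where $b$ runs over the nodes and $x$ over the one or two states under discussion. So if $u$ vanishes to some order on $[p]$, then $X_u$ vanishes to that order at these states.
\end{Remark}

\subsection{Trajectories of generic systems}

For Euclidean phase spaces the substance of the next proposition is due to Joly and Percie du Sert \cite{JP}; see also \cite{GST,J}. We need it on manifolds and for all networks simultaneously, so we include a proof.

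\begin{Proposition}\label{prop:traj}
For generic $w\in W$ the following hold for every network $G$ and every trajectory $x\colon I\to\PP G$ of $X_w$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $X_w$ has at most countably many zeros.
\item[\rm(b)] If $x_a$ is constant on a subinterval, then $a$ is at rest along $x$. Hence if $a$ is not at rest, then $\dot x_a\neq0$ on an open dense subset of $I$.
\item[\rm(c)] The relation ``$x_a=x_b$ on all of $I$'' is balanced. If some $x(t)$ is free, then $x$ is separated on an open dense subset of $I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Apply Lemma~\ref{lem:sard} to the maps
\begin{equation}\label{eq:zeros}
F(w,z)=(X_w(z)_b)_{b\in R},\qquad z\in\Delta,
\end{equation}
where $\Delta$ is a polydiagonal and $R\subset G_0$. Given a zero $z$ of $X_w$, let $\Delta$ be the smallest polydiagonal containing $z$. Let $R$ contain one node from each class of the relation $[\xi_a(z)]=[\xi_b(z)]$. By Lemma~\ref{lem:probe}(a), $D_wF$ is onto. Hence $D_zF$ is onto, and $\sum_{b\in R}\dim\cP(b)\le\dim\Delta$. The relation defining $R$ refines the relation $z_a=z_b$, and all dimensions are positive. So the two relations agree:
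\begin{equation}\label{eq:eq}
X_w(z)=0\ \text{ and }\ z_a=z_b\quad\Longrightarrow\quad[\xi_a(z)]=[\xi_b(z)].
\end{equation}
It follows that $D_zF$ is invertible, so $z$ is isolated among the zeros in $\Delta$. There are finitely many polydiagonals, and (a) follows.

(b) Let $Z_w=X_w$ and let $g_w$ be the first coordinate of $(X_w)_a$. If $\zeta:=\frac{d}{dt}\xi_a(x(t))\ne0$, then $x(t)$ is sensitive. Indeed, take $u$ from Lemma~\ref{lem:probe}(b) with $p=\xi_a(x(t))$ and with $\nu$ the first coordinate vector. Then $(Z_w^mg_u)(x(t))$ is the first coordinate of $D^mu(p)(\zeta,\dots,\zeta)$, which is not zero. By Lemma~\ref{lem:flat}, if $x_a$ is constant on an interval then so is $\xi_a(x)$, and with it the states of all inputs of $a$. By induction all nodes upstream of $a$ are constant on that interval. Being at rest is invariant, so (b) follows.

(c) We first claim that if $x_a=x_b$ on an open interval, then $[\xi_a(x)]=[\xi_b(x)]$ there. If not, the orbits differ on an open subinterval. Let $Z_w=X_w$ and let $g_w$ be the first coordinate of $(X_w)_a-(X_w)_b$. If $\xi_a(x)$ or $\xi_b(x)$ has nonzero velocity at a time of the subinterval, then we have a sensitive point as in (b), because the perturbation at one of the two orbits vanishes near the other. This is excluded by Lemma~\ref{lem:flat}. So $x_a$ and $x_b$ are constant on the subinterval, and $a$, $b$ are at rest. This contradicts \eqref{eq:eq} for the network $G^a\cup G^b$, and the claim is proved.

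For an open interval $J\subset I$ write $a\bowtie_Jb$ if $x_a=x_b$ on $J$. Choose $J$ with the largest number of related pairs. Then $\bowtie_{J'}$ equals $\bowtie_J$ for all $J'\subset J$. Let $a\bowtie_Jb$. By the claim $\tau(a)=\tau(b)$, and $J$ is covered by the finitely many closed sets
\[
\{t\in J\mid x_{a(j)}(t)=x_{b(\gamma j)}(t)\text{ for all }j\},\qquad\gamma\in\Gamma_{\tau(a)}.
\]
One of them contains an open interval, so $a(j)\bowtie_Jb(\gamma j)$ for that $\gamma$ and all $j$. Thus $\bowtie_J$ is balanced. Its polydiagonal is invariant, so $\bowtie_I$ equals $\bowtie_J$. By the choice of $J$, every subinterval of $I$ then has this same relation.

If some $x(t)$ is free, the relation is equality. Then for $a\ne b$ the closed set of times with $x_a=x_b$ has empty interior.
\end{proof}

\section{Fibrations from maps of dynamical systems}\label{sec:main}

We begin by specifying the maps to be classified.

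\begin{Definition}
A \emph{box} in $\PP G'$ is a product $U=\prod_eU_e$ of nonempty connected open sets $U_e\subset\cP(e)$. For example, $\PP G'$ is a box. A map $h\colon U\to\PP G$ is \emph{regular} if it is $C^1$, or if it is continuous and $\dim\cP(e)\ge2$ for all nodes $e$ of $G'$.

The component $h_a$ \emph{depends on} the node $e$ if it takes different values at two points of $U$ that differ only in the coordinate $x_e$. We denote the set of such nodes by $\dep(h_a)\subset G'_0$.
\end{Definition}

We will use the following standard consequence of general position.
\begin{itemize}
\item[$(*)$] If a closed subset of a connected manifold lies in a countable union of submanifolds of codimension at least two, then its complement is connected and dense.
\end{itemize}

\begin{Lemma}\label{lem:glue}
Let $h\colon U\to\PP G$ be regular. Suppose that for every separated $x\in U$ there is a fibration $\varphi_x\colon G\to G'$ with $h(x)=\PP\varphi_x(x)$. Then $h=\PP\varphi|_U$ for a single fibration $\varphi$.
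\end{Lemma}

\begin{proof}
There are finitely many maps $\PP\varphi$, and two distinct ones differ at every separated point. So on the open dense set of separated points $h$ agrees locally with one of them. If all dimensions are at least two, this set is connected by $(*)$ and we are done. If $h$ is $C^1$, consider for each map $\PP\varphi$ the set where $h$ and $\PP\varphi$ have the same $1$-jet. These sets are closed and pairwise disjoint. Their union is dense, hence equal to $U$. Since $U$ is connected, one of them is $U$.
\end{proof}

The unknown map $h$ ranges over an infinite dimensional space, so we cannot apply transversality to it directly. Instead we follow its differential along one trajectory. Let $x(t)$ and $y(t)$ be trajectories of $X'_w$ and $X_w$ on an interval $J$. We say that a family of linear maps $A(t)\colon T_{x(t)}\PP G'\to T_{y(t)}\PP G$ is \emph{transported} if
\[
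A(t+s)=D\Phi_s(y(t))\,A(t)\,D\Phi'_s(x(t))^{-1}\qquad\text{whenever } t,\,t+s\in J.
\]
In charts this says that $(x,y,A)$ is a trajectory of the vector field
\begin{equation}\label{eq:Z}
Z_w(x,y,A):=\big(X'_w(x),\ X_w(y),\ DX_w(y)A-A\,DX'_w(x)\big).
\end{equation}
If $h$ is a $C^1$ map of dynamical systems, then $Dh(x(t))$ is transported, as one sees by differentiating $h\circ\Phi'_s=\Phi_s\circ h$. We write $A_{be}$ for the block of $A$ that maps $T\cP(e)$ to $T\cP(b)$.

The next proposition is the heart of the argument. It says that zero blocks spread downstream in $G'$ and upstream in $G$.

\begin{Proposition}\label{prop:spread}
For generic $w\in W$ the following hold for all networks $G$, $G'$ and all transported families $A(t)$, $t\in J$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] Let $c$ be an input of $d$ in $G'$, and suppose $A_{ac}=0$ on $J$. Then $A_{ad}(t)=0$ whenever $x(t)$ is separated, $\dot x_d(t)\ne0$ and $y_a(t)\ne x_d(t)$.
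\item[\rm(b)] Let $\cD$ be the set of nodes downstream of some node of $G'$, and suppose $A_{be}=0$ on $J$ for all $e\in\cD$. Then $A_{b'e}(t)=0$ for all inputs $b'$ of $b$ and all $e\in\cD$ whenever $y(t)$ is separated and $\dot y_b(t)\ne0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{lem:flat} to the vector field \eqref{eq:Z} and to the entries of its last component. These entries are the functions
\begin{equation}\label{eq:g}
g_w(x,y,A)=\Big(D(w\circ\xi_b)(y)\,Av-\sum_{f\in G'_0}A_{bf}\,D(w\circ\xi_f)(x)\,v\Big)^i,
\end{equation}
where $b$ is a node of $G$, $v$ is a coordinate vector at a node $e$ of $G'$, and the superscript denotes the $i$th coordinate. If $A_{be}=0$ on $J$, then $g_w$ vanishes along the trajectory $z(t)=(x(t),y(t),A(t))$. So it is enough to show that if (a) or (b) fails at some time, say $t=0$, then $z(0)$ is sensitive for a suitable entry of such a block. Let $m\ge2$ be even.

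(a) Suppose $A_{ad}(0)\neq0$, and choose $\nu$ and $i$ with $(A_{ad}(0)\nu)^i\ne0$. In \eqref{eq:g} take $b=a$ and let $v$ be a coordinate vector at $c$. Put
\[
p=\xi_d(x(0)),\qquad\zeta=D\xi_d\,\dot x(0),\qquad\eta=D\xi_d\,v.
\]
Here $\zeta\ne0$ because $\dot x_d(0)\neq0$, and $\eta\ne0$ because $c$ is an input of $d$. By Remark~\ref{rem:stab} we may take $u$ from Lemma~\ref{lem:probe}(c). Then $X'_u$ and $X_u$ vanish to order $m+1$ at $x(0)$ and $y(0)$. So $Z_u$ and $g_u$ vanish to order $m$ at $z(0)$.

The points $\xi_a(y(0))$ and $\xi_f(x(0))$, $f\ne d$, have first coordinate different from $x_d(0)$, so $u$ vanishes near them. Only the term $f=d$ survives in $g_u$, and
\[
g_u(z(t))=-\frac{t^m}{m!}\Big(A_{ad}(0)\,D^{m+1}u(p)(\zeta,\dots,\zeta,\eta)\Big)^i+O(t^{m+1}).
\]
Hence $(Z_w^mg_u)(z(0))\ne0$.

(b) Suppose $A_{b'e}(0)v\ne0$ for an input $b'$ of $b$ and a coordinate vector $v$ at $e\in\cD$. In \eqref{eq:g} take these $b$ and $v$, and take $i=1$. Let $\nu$ be the first coordinate vector and put
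\[
p=\xi_b(y(0)),\qquad\zeta=D\xi_b\,\dot y(0)\neq0,\qquad\eta=D\xi_b\,A(0)v\ne0.
\]
Since $y(0)$ is separated we may again take $u$ from Lemma~\ref{lem:probe}(c). As before $Z_u$ and $g_u$ vanish to order $m$ at $z(0)$. We have $D\xi_f\,v=0$ unless $f=e$ or $e$ is an input of $f$. In both cases $f\in\cD$, so $A_{bf}=0$ on $J$. Thus the sum in \eqref{eq:g} vanishes along $z(t)$, and
\[
g_u(z(t))=\frac{t^m}{m!}\Big(D^{m+1}u(p)(\zeta,\dots,\zeta,\eta)\Big)^1+O(t^{m+1}).
\]
Again $(Z_w^mg_u)(z(0))\ne0$.
\end{proof}

A continuous map need not have a differential to transport. The following lemma lets us use Proposition~\ref{prop:spread} all the same. Its proof is the freezing of coefficients familiar from elliptic regularity.

\begin{Lemma}\label{lem:elliptic}
Let $h$ be a continuous map from a neighborhood of $x^0\in\R^n$ to $\R^m$. Let $(V_i,g_i)$ be a family of pairs, where $V_i$ is a smooth vector field near $x^0$, $g_i$ is a smooth function near $h(x^0)$, and $g_i\circ h$ is constant along the trajectories of $V_i$ near $x^0$. Suppose that the only linear map $A\colon\R^n\to\R^m$ with
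\[
dg_i(h(x^0))\,A\,V_i(x^0)=0\qquad\text{for all } i
\]
is $A=0$. Then $h$ is constant near $x^0$.
\end{Lemma}

\begin{proof}
Put $\lambda_i=dg_i(h(x^0))$ and $r_i=g_i-\lambda_i$. Keep $mn$ of the pairs, chosen so that the functionals $A\mapsto\lambda_iAV_i(x)$ form a basis of the dual of the space of matrices for $x=x^0$, and hence for $x$ near $x^0$. Expressing the matrix entries in this basis gives smooth functions $c^i_{kl}$ with
\[
\partial_kh^l=\sum_ic^i_{kl}\,V_i(\lambda_i\circ h)
\]
in the sense of distributions. The retained $V_i$ do not vanish at $x^0$, and in a flow box for $V_i$ one sees that $V_i(g_i\circ h)=0$ as a distribution.

Let $B$ be the ball of small radius $\rho\le1$ about $x^0$, let $\bar h$ be the mean of $h$ over $B$, and put $R_i=r_i\circ h-r_i(\bar h)$. On $B$ we have
\begin{equation}\label{eq:weak}
\partial_kh^l=-\sum_ic^i_{kl}\,V_iR_i,\qquad|R_i|\le\varepsilon(\rho)\,|h-\bar h|.
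\end{equation}
Here $\varepsilon(\rho)\to0$ as $\rho\to0$, because $dr_i(h(x^0))=0$ and $h$ is continuous.

Every $f\in L^2(B)$ of mean zero is the divergence of some $\psi\in H^1_0(B,\R^n)$ with $\|\nabla\psi\|_{L^2}\le C\|f\|_{L^2}$ (Bogovskii's theorem, q.v.\ \cite[Section III.3]{G}). By scaling, $C$ does not depend on $\rho$. By the Poincar\'e inequality the same kind of bound holds for $\|\psi\|_{L^2}$. Choose such a field $\psi_l$ for $f=h^l-\bar h^l$. Test functions are dense in $H^1_0$, so we may test \eqref{eq:weak} against the components $\psi_l^k$. We get
\[
\|h-\bar h\|_{L^2(B)}^2=\sum_l\int_B(h^l-\bar h^l)\dv\psi_l=-\sum_{i,k,l}\int_BR_i\dv\big(c^i_{kl}\psi^k_lV_i\big)\le C'\varepsilon(\rho)\|h-\bar h\|_{L^2(B)}^2
\]
with $C'$ independent of $\rho$. For small $\rho$ this forces $h=\bar h$ on $B$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
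For generic $w\in W$ the following holds for all networks $G$, $G'$ and all boxes $U\subset\PP G'$. Let $h\colon(U,X'_w)\to(\PP G,X_w)$ be a regular map of dynamical systems and let $a$ be a node of $G$. Then $\dep(h_a)$ is input-closed, or there is a fibration $\varphi\colon G^a\to G'$ with
\[
h_b(x)=x_{\varphi(b)}\qquad\text{for all $x\in U$ and all $b$ upstream of $a$}.
\]

Consequently, if every node of $G'$ has an input other than itself, then the following conditions on a regular map $h\colon U\to\PP G$ are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm1)] $h=\PP\varphi|_U$ for a fibration $\varphi\colon G\to G'$;
\item[\rm2)] $h$ is a map of dynamical systems and none of the sets $\dep(h_a)$ is input-closed.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $w$ satisfy Propositions~\ref{prop:traj} and~\ref{prop:spread}. Composing $h$ with the projection $\PP G\to\PP G^a$, we may assume for the first assertion that $G=G^a$. Suppose $\dep(h_a)$ is not input-closed. Then $h_a$ depends on a node $d$ but not on some input $c$ of $d$. In Steps 1--3 we prove that
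\begin{equation}\label{eq:goal}
h_a(x)=x_d\qquad\text{for all }x\in U.
\end{equation}

\emph{Step 1: maps of class $C^1$.} Let $O\subset U$ be the nonempty open set where $(Dh)_{ad}\ne0$. The separated points with $X'_w(x)_d\ne0$ are dense in $U$. Indeed, by Proposition~\ref{prop:traj}(a) the node $d$ can be at rest for only countably many values of $x_d$, and by Proposition~\ref{prop:traj}(b) every point where $d$ is not at rest is a limit of points with $X'_w(x)_d\neq0$. Moreover the separated points form an open dense set.

At a separated point $x\in O$ with $X'_w(x)_d\ne0$, apply Proposition~\ref{prop:spread}(a) to $Dh$ along the trajectory of $x$. Since $(Dh)_{ac}$ vanishes identically and $(Dh(x))_{ad}\ne0$, we get $h_a(x)=x_d$. By continuity this holds on all of $O$. So $h_a$ has the same $1$-jet as $x\mapsto x_d$ on the closure of $O$ in $U$, and therefore $O$ is closed in $U$. Hence $O=U$, which is \eqref{eq:goal}.

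\emph{Step 2: continuous maps, locally on a slice.} Now let $h$ be continuous and let $\dim\cP(e)\ge2$ for all $e\in G'_0$. Let $\cD$ be the set of nodes downstream of $c$. A \emph{slice} is a subset of $U$ obtained by fixing the coordinates $x_e$, $e\notin\cD$. The complement of $\cD$ is input-closed, so $D\Phi'_t$ maps tangent spaces of slices onto tangent spaces of slices.

Fix a slice $\Sigma$ whose fixed coordinates are pairwise distinct, and consider its open subsets
\begin{gather*}
\Sigma^\circ:=\{x\in\Sigma\mid x\text{ is separated and $c$ is not at rest at }x\},\\
\Sigma^*:=\{x\in\Sigma^\circ\mid h_a(x)\ne x_e\text{ for all }e\in\cD\}.
\end{gather*}
In this step we assume $\Sigma^*\neq\varnothing$. Consider the finite collection of closed subsets of $\PP G$ consisting of the balanced polydiagonals and the sets $\{b\text{ is at rest}\}$, $b\in G_0$. Choose $y^0\in h(\Sigma^*)$ lying in as few of them as possible.

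\emph{Claim. If $x^0\in\Sigma^*$ and $h(x^0)=y^0$, then $h$ is constant near $x^0$ in $\Sigma$.}

A point close to $y^0$ lies only in members of the collection that contain $y^0$. By minimality, $x^0$ has a connected neighborhood $N\subset\Sigma^*$ such that all points of $h(N)$ lie in exactly the same members as $y^0$. In particular $h(N)$ lies in the polydiagonal of $\bowtie_{y^0}$. We identify this polydiagonal, as a dynamical system, with $\PP\bar G$, where $\bar G=G/{\bowtie_{y^0}}$, and we still write $a$ for the class of $a$. Then $y^0$ is free in $\PP\bar G$, and every node of $\bar G$ is upstream of $a$.

A node of $G$ is at rest at a point of the polydiagonal exactly when its class is. So the set $S$ of nodes of $\bar G$ at rest at $h(x)$ is the same for all $x\in N$. This set is input-closed. The $S$-coordinates of $h(x)$ form a zero of $X^S_w$, so they are constant on $N$ by Proposition~\ref{prop:traj}(a). If $a\in S$, then $S=\bar G_0$ and the claim holds. Otherwise put $K=\bar G_0\setminus S$. We will apply Lemma~\ref{lem:elliptic}, in charts, to $h_K:=(h_b)_{b\in K}$ on $N$.

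For $t$ in a small interval $I$ about $0$, a coordinate vector $v$ at the node $c$ and a coordinate index $i$, consider the pair
\[
V_{t,v}(x):=D\Phi'_t(x)^{-1}v,\qquad g_{t,i}(y_K):=\big(\Phi_t(y^0_S,y_K)_a\big)^i.
\]
The field $V_{t,v}$ is tangent to $\Sigma$. As $x$ moves along one of its trajectories, $\Phi'_t(x)$ changes only in the coordinate $x_c$. Hence $g_{t,i}(h_K(x))=h_a(\Phi'_t(x))^i$ stays constant.

It remains to check the last hypothesis of Lemma~\ref{lem:elliptic}. Let
\[
A^0\colon T_{x^0}\Sigma\to\bigoplus_{b\in K}T_{y^0_b}\cP(b)
\]
satisfy $dg_{t,i}\,A^0\,V_{t,v}(x^0)=0$ for all $t$, $v$, $i$. Extend $A^0$ by zero blocks to a map $T_{x^0}\PP G'\to T_{y^0}\PP\bar G$. Transport it along the trajectories $x(t)$ of $x^0$ and $y(t)$ of $y^0$. The condition on $A^0$ says exactly that $A_{ac}(t)=0$ for $t\in I$.

For small $t$ the point $x(t)$ is separated and $y_a(t)\ne x_e(t)$ for all $e\in\cD$. No node of $\cD$ is at rest at $x^0$, because $c$ is not. No node of $K$ is at rest at $y^0$, and $y^0$ is free. By Proposition~\ref{prop:traj}(b),(c) there is an open interval $J\subset I$ of such small times on which, in addition,
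\[
y(t)\text{ is separated},\qquad\dot x_e(t)\ne0\ \ (e\in\cD),\qquad\dot y_b(t)\ne0\ \ (b\in K).
\]
Applying Proposition~\ref{prop:spread}(a) along paths that start at $c$, we get $A_{ae}=0$ on $J$ for all $e\in\cD$. A path from a node of $K$ to $a$ stays in $K$, since $S$ is input-closed. Applying Proposition~\ref{prop:spread}(b) backwards along such paths, we get $A_{be}=0$ on $J$ for all $b\in K$ and $e\in\cD$. The blocks $A_{be}$ with $b\in S$ vanish at all times, because they all vanish at $t=0$ and $S$ is input-closed. So for $t\in J$ the map $A(t)$ is zero on the tangent space to the slice through $x(t)$. Transporting back gives $A^0=0$. Lemma~\ref{lem:elliptic} now proves the claim.

\emph{Step 3: continuous maps, globally.} Let $\Sigma$ be as in Step~2. By Proposition~\ref{prop:traj}(a), the set $\Sigma\setminus\Sigma^\circ$ lies in a countable union of sets of the form $\{x_e=x_f\}$ or $\{x_e=\mathrm{const}\}$, with $e\ne f$ in $\cD$. These have codimension at least two. By $(*)$, $\Sigma^\circ$ is connected and dense in $\Sigma$.

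If $\Sigma^*=\varnothing$, then $\Sigma^\circ$ is the disjoint union of its closed subsets $\{h_a(x)=x_e\}$, $e\in\cD$. So $h_a(x)=x_e$ on all of $\Sigma$ for one $e\in\cD$.

If $\Sigma^*\ne\varnothing$, take $y^0$ as in Step~2. The set
\[
\Sigma':=\{x\in\Sigma^\circ\mid x_e\ne y^0_a\text{ for all }e\in\cD\}
\]
is also connected and dense in $\Sigma$ by $(*)$. We have $\Sigma'\cap h^{-1}(y^0)=\Sigma^*\cap h^{-1}(y^0)$. This set is nonempty and closed in $\Sigma'$, and it is open by the claim. So $h$ is constant on $\Sigma$.

Slices are parametrized by the connected space $\prod_{e\notin\cD}U_e$. The conditions ``$h$ is constant on the slice'' and ``$h_a(x)=x_e$ on the slice'', $e\in\cD$, define finitely many disjoint closed subsets of this space. We have shown that their union is dense. Therefore one of the conditions holds on all slices. Since $h_a$ depends on $d\in\cD$, that condition is $h_a(x)=x_d$. This proves \eqref{eq:goal}.

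\emph{Step 4: the fibration.} Let $x\in U$ be separated, with trajectory $x(t)$ in $U$. Then $(x(t),h(x(t)))$ is a trajectory for the network $G'\sqcup G$. By Proposition~\ref{prop:traj}(c), equality of states along it is a balanced relation. This relation is equality on $G'$, and it relates $a$ to $d$ by \eqref{eq:goal}. Since $G=G^a$, Lemma~\ref{lem:union} gives a fibration $\varphi_x\colon G\to G'$ with $h(x)=\PP\varphi_x(x)$. Lemma~\ref{lem:glue} completes the proof of the first assertion.

Finally, 1) implies 2) by Theorem~\ref{thm:DL}, since $\dep(h_a)=\{\varphi(a)\}$ is not input-closed. If 2) holds, we get a fibration $G^a\to G'$ for every node $a$. Their maps of nodes agree on overlaps, because $h_b$ determines $\varphi(b)$. Condition \eqref{eq:fib} is checked one node at a time, so together they define a fibration $\varphi\colon G\to G'$ with $h=\PP\varphi|_U$.
\end{proof}

\begin{Corollary}\label{cor:strong}
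Let $w$ be generic and let $h\colon(U,X'_w)\to(\PP G,X_w)$ be a regular map of dynamical systems. Suppose that every node of $G$ is upstream of $a$ and every node of $G'$ is downstream of $c$; this holds for all $a$ and $c$ if both graphs are strongly connected. If $h_a$ does not depend on $c$, then $h$ is constant or $h=\PP\varphi|_U$ for a fibration $\varphi\colon G\to G'$.
\end{Corollary}

\begin{proof}
Every nonempty input-closed subset of $G'_0$ contains $c$. So Theorem~\ref{thm:main} gives the fibration unless $\dep(h_a)=\varnothing$. In that case $h_a$ is constant, and $h$ takes values in the zeros of $X_w$ by Proposition~\ref{prop:traj}(b). There are countably many zeros and $U$ is connected, so $h$ is constant.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} does not classify the maps for which the sets $\dep(h_a)$ are input-closed. Already for one node and no edges this would include determining the centralizer of a generic smooth vector field, a problem we do not address. We show next that a second choice of open systems removes all maps that do not come from fibrations.
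\end{Remark}

\begin{Proposition}\label{prop:reach}
For generic $(w,\tilde w)\in W\times W$ the following holds for every network $G$, every $x\in\PP G$ and every open set $O\ni x$. The points that can be reached from $x$ by following trajectories of $X_w$ and $X_{\tilde w}$, forwards or backwards and without leaving $O$, contain a neighborhood of $x$ in $\Delta_{\bowtie_x}$.
\end{Proposition}

\begin{proof}
We may assume that $\tilde w$ satisfies Proposition~\ref{prop:traj}. Passing to $G/{\bowtie_x}$, we may also assume that $x$ is free. Let $\Psi_t$ be the flow of $X_{\tilde w}$.

We first show that no component $(X_w)_a$ vanishes identically on a trajectory of $X_{\tilde w}$. Apply Lemma~\ref{lem:flat} with $\cW=W\times W$, with $Z=X_{\tilde w}$, and with $g$ the first coordinate of $(X_w)_a$. A point where $\xi_a$ has nonzero velocity is sensitive: use the perturbations $(u,0)$ with $u$ from Lemma~\ref{lem:probe}(b). So if $(X_w)_a$ vanishes on a trajectory, then $\xi_a$ is constant on it, and $a$ is at rest for $\tilde w$. The network $G^a$ then has a zero $z$ of $X_{\tilde w}$ with $X_w(z)_a=0$. Choose $\Delta$ and $R$ for $z$ as after \eqref{eq:zeros}, and consider
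\[
F(w,\tilde w,z)=\big((X_{\tilde w}(z)_b)_{b\in R},\ X_w(z)_a\big),\qquad z\in\Delta.
\]
Its differential in $(w,\tilde w)$ is onto at our zero by Lemma~\ref{lem:probe}(a), and it has more than $\dim\Delta$ components. By Lemma~\ref{lem:sard}, generic pairs have no such zero.

By this fact and Proposition~\ref{prop:traj}(c), there are arbitrarily small $t$ for which $\Psi_t(x)$ is separated and no component $(X_w)_a$ vanishes at $\Psi_t(x)$. Since $\Psi_{-t}$ is a local diffeomorphism, it is enough to treat the case where $x$ itself has these two properties.

We claim that for any $\delta>0$ the vectors
\[
Y_t:=D\Phi_t(x)^{-1}X_{\tilde w}(\Phi_t(x)),\qquad|t|<\delta,
\]
span $T_x\PP G$. Suppose a covector $\alpha\neq0$ annihilates them. Then $g(x,\alpha):=\alpha(X_{\tilde w}(x))$ vanishes on a trajectory through $(x,\alpha)$ of the cotangent lift $Z(x,\alpha):=(X_w(x),-\alpha\,DX_w(x))$. Choose a node $a$ and a vector $\nu$ with $\alpha_a(\nu)\ne0$. Take $u$ from Lemma~\ref{lem:probe}(b) with $p=\xi_a(x)$ and $\zeta=D\xi_a\,X_w(x)\ne0$. Since $x$ is separated, $u$ vanishes near $\xi_b(x)$ for $b\ne a$. The perturbations $(0,u)$ therefore show that $(x,\alpha)$ is sensitive. Lemma~\ref{lem:flat} excludes this for generic pairs, and the claim follows.

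Choose small $t_1,\dots,t_n$ such that the $Y_{t_i}$ form a basis, and put $\theta_i^s=\Phi_{-t_i}\circ\Psi_s\circ\Phi_{t_i}$. The map $(s_1,\dots,s_n)\mapsto\theta_n^{s_n}\circ\dots\circ\theta_1^{s_1}(x)$ has partial derivatives $Y_{t_i}$ at the origin. So it maps small neighborhoods of the origin onto neighborhoods of $x$, and the paths involved stay in $O$.
\end{proof}

\begin{Theorem}\label{thm:two}
For generic $(w,\tilde w)\in W\times W$ the following holds for all networks $G$, $G'$ and all boxes $U\subset\PP G'$. A regular map $h\colon U\to\PP G$ is a map of dynamical systems for both $w$ and $\tilde w$ if and only if $h=\PP\varphi|_U$ for a fibration $\varphi\colon G\to G'$.
\end{Theorem}

\begin{proof}
One direction is Theorem~\ref{thm:DL}. For the other, let $x\in U$ be separated and put $z=(x,h(x))\in\PP(G'\sqcup G)$. A trajectory of either vector field that starts on the graph of $h$ stays on the graph while it remains in $U\times\PP G$. By Proposition~\ref{prop:reach}, the graph contains a neighborhood of $z$ in $\Delta_{\bowtie_z}$.

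If some class of $\bowtie_z$ contained no node of $G'$, we could vary the common state of that class and obtain two points of the graph over $x$. So every node of $G$ is related to a node of $G'$. Since $x$ is separated, Lemma~\ref{lem:union} gives a fibration $\varphi_x\colon G\to G'$ with $h(x)=\PP\varphi_x(x)$. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{Corollary}
For generic $(w,\tilde w)$, the contravariant functor $G\mapsto(\PP G,X_w,X_{\tilde w})$ from networks and fibrations to manifolds with two vector fields and smooth intertwining maps is full. If the groups $\Gamma_\tau$ are trivial, as in {\rm\cite{DL}}, it is also faithful.
\end{Corollary}

\begin{proof}
Fullness is Theorem~\ref{thm:two}. The map $\PP\varphi$ determines $\varphi$ on nodes, and for trivial groups a fibration is determined by its map of nodes.
\end{proof}

We close with four examples. The last three show that hypotheses of the theorems cannot be dropped.

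\begin{Example}
The system \eqref{eq:three} comes from a library with a single type, which has one input. A self-fibration of its network is a map of $\{1,2,3\}$ that commutes with the input map $1\mapsto2$, $2\mapsto1$, $3\mapsto2$. It is determined by the image of $3$, and the three choices give the maps \eqref{eq:maps}. Every node is upstream of $3$ and downstream of $1$. So the assertion made in the introduction is Corollary~\ref{cor:strong} with $a=3$ and $c=1$. If $\dim M\ge2$, it holds for continuous maps as well.
\end{Example}

\begin{Example}
Let $G=G'$ be a nonempty network with compact phase spaces and let $w$ be generic. Since $X_w\ne0$, the flow $\Phi_t$ contains infinitely many distinct maps of dynamical systems, while there are only finitely many maps $\PP\varphi$. So the first alternative in Theorem~\ref{thm:main} cannot be omitted, and in Theorem~\ref{thm:two} two choices of open systems cannot be replaced by one.
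\end{Example}

\begin{Example}
In \eqref{eq:three} let $M=\R^2$ and let $w$ be linear. Then $h(x)=2x$ is a map of dynamical systems with $\dep(h_a)=\{a\}$ for all $a$. It does not come from a fibration. So both theorems fail without genericity.
\end{Example}

\begin{Example}
Let $G'$ be the graph $d_1\leftarrow c\rightarrow d_2$ and $G$ the graph $c\to d$. Let $d$, $d_1$, $d_2$ have the same type, with phase space $\R$. For every $w$ the hypersurface $x_{d_1}=x_{d_2}$ is invariant, so the sign of $x_{d_1}-x_{d_2}$ is constant on trajectories. Therefore
\[
h(x_c,x_{d_1},x_{d_2})=\big(x_c,\max(x_{d_1},x_{d_2})\big)
\]
is a continuous map of dynamical systems for every $w$. The set $\dep(h_d)=\{d_1,d_2\}$ is not input-closed, and $h$ does not come from a fibration. Thus for continuous maps the restriction to dimensions at least two is necessary in both theorems.
\end{Example}

\end{document}
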